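\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\newtheorem*{introcor}{Corollary \ref{cor:gap}}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Spl}{Spl}
\newcommand{\Stabnd}{\operatorname{Stab}_{\mathcal N,d}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[Reconstruction of non-commutative curves]{A short proof of the
reconstruction theorem for non-commutative curves}
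\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sung proved that a connected non-commutative smooth projective variety without
exceptional objects is a curve if it carries a discrete numerical stability
condition of global dimension less than $\frac65$. We give a short proof, based
on Hopf's lemma on bilinear maps and on counting the zeros of a determinant. It
does not use the theory of moduli spaces of Bridgeland semistable objects, and
it works with $\frac43$ in place of $\frac65$, which answers a question of Sung.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A Bridgeland stability condition \cite{Bri07} breaks every object of a
triangulated category into semistable pieces, each labelled by a real number,
its phase. The global dimension of the stability condition \cite{IQ,Qiu}
measures how far a nonzero morphism can raise the phase. It is a real-valued
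analogue of homological dimension, and one expects categories on which it is
small to be classifiable.

Kikuta, Ouchi and Takahashi \cite{KOT} showed that values below $1$ lead to
Dynkin quivers, and that on the derived category of a curve the infimum is $1$.
Wu and Zhang \cite{WZ} recently identified the infimum with the dimension for
every smooth complex projective variety. In the converse direction, Sung
\cite{Sung} proved that, in the absence of exceptional objects, a value below
$\frac65$ forces the category to come from a curve. The purpose of this article
is to give a simpler proof of that theorem.

\subsection{Summary of results}
The base field $k$ is algebraically closed of characteristic $0$. Let $X$ be a
smooth projective variety and let $\cD\subset D^b(X)$ be an admissible
subcategory. Suppose that $\cD$ is \emph{connected}: it is nonzero and is not the
completely orthogonal sum of two nonzero triangulated subcategories. As in
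\cite{Sung}, write $\Stabnd(\cD)$ for the set of stability conditions whose
central charge factors through the numerical Grothendieck group and has discrete
image in $\mathbb C$. Nothing beyond the axioms of
\cite[Definition 1.1]{Bri07} is otherwise required of them.

\begin{introthm}
If $\cD$ contains no exceptional object and
$\inf_{\sigma\in\Stabnd(\cD)}\gldim(\sigma)<\frac43$, then $\cD\simeq D^b(C)$
for a smooth projective curve $C$ of genus $g\geq1$.
\end{introthm}

With $\frac65$ in place of $\frac43$, this is \cite[Theorem 5.1]{Sung}. Whether
the bound can be raised to $\frac43$ is asked in \cite[Section 1.1]{Sung}. The
gap found there widens accordingly.

\begin{introcor}
If $\cD$ contains no exceptional object, then
$\inf_{\sigma\in\Stabnd(\cD)}\gldim(\sigma)$ does not lie in $(1,\frac43)$.
\end{introcor}

\subsection{Related works}
We keep the two-step plan of \cite{Sung}: find a $1$-spherical object, then move
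it in a complete family.

For the first step, the idea of taking $E$ with $\hom^1(E,E)$ minimal and
studying a morphism $E\to SE[-1]$, where $S$ is the Serre functor, is due to van
Roosmalen \cite[Section 3]{vR} in the setting of hereditary categories. Sung
adapts that argument by constructing two auxiliary hearts and following the
kernels, images and cokernels of two successive morphisms. Our first step uses no
heart. We bound the self-extensions of the cone directly in Lemma~\ref{lem:cone},
which is a triangulated form of \cite[Lemmas 3.6--3.8]{Sung}. We then replace the
analysis of the second morphism by Hopf's lemma, used as in the classical proof
of Clifford's theorem \cite[Chapter III, \S1]{ACGH}. The preliminary facts in
Section~\ref{sec:stable} and the inequality \eqref{eq:tau} are essentially in
\cite{Sung}, and we reprove them.

For the second step, Sung appeals to the existence of proper moduli spaces of
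semistable objects \cite[Theorem 21.24]{BLMNPS}. That result rests on base change
and semistable reduction for stability conditions, in a framework which assumes
openness and boundedness. We use only the moduli space of simple complexes
\cite{Inaba,Lieblich}, which involves no stability condition. Completeness of
our curve comes from the fact that a homogeneous polynomial of positive degree in
at least two variables has a nontrivial zero. The objects to which we apply this
imitate the twists $L(np)$ of a line bundle; twisting by $1$-spherical objects is
also central in \cite{vR}. The final passage from the family to the equivalence
is the standard one of \cite{BO,Bri99}, as in \cite{Sung}.

\subsection{Organization}
Section~\ref{sec:stable} shows that objects with few self-extensions are
semistable. Section~\ref{sec:spherical} produces $1$-spherical objects, and
Section~\ref{sec:curve} produces a projective curve of them. The theorem and its
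corollary are deduced in Section~\ref{sec:main}.

\section{Stable objects in global dimension less than $2$}\label{sec:stable}
For a stability condition $\sigma=(\cP,Z)$, we write $\varphi^+(F)$ and
$\varphi^-(F)$ for the largest and smallest Harder--Narasimhan phases of $F$, and
$\varphi(F)$ if they agree. We assume that the abelian categories $\cP(\varphi)$
have finite length, which is automatic when $Z$ has discrete image.

\begin{defn}
The \emph{global dimension} $\gldim(\sigma)$ is the supremum of
$\varphi(B)-\varphi(A)$ over all semistable $A,B$ with $\Hom(A,B)\neq0$.
\end{defn}

Thus $\Hom(A,B)=0$ whenever $\varphi^-(A)>\varphi^+(B)$ or
$\varphi^-(B)-\varphi^+(A)>\gldim(\sigma)$. We put $\Hom^i(A,B)=\Hom(A,B[i])$,
denote its dimension by $\hom^i(A,B)$, and set
\[
\chi(A,B)=\sum_i(-1)^i\hom^i(A,B),\qquad e(F)=\hom^1(F,F).
\]

In this section and the next, $\cT$ is a nonzero $k$-linear triangulated category
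in which all $\bigoplus_i\Hom^i(A,B)$ are finite-dimensional. We assume that it
has a Serre functor $S$, no exceptional objects, and a stability condition
$\sigma$ with $\gldim(\sigma)<2$. Between semistable objects of the same phase,
only $\Hom^0$ and $\Hom^1$ can then be nonzero. A stable object has endomorphism
ring $k$ and is not exceptional, so
\[
d:=\min\{e(F)\mid F\text{ stable}\}\geq1 .
\]
Let $F$ be semistable with stable factors $F_1,\dots,F_m$. Then
$\chi(F_i,F_j)\leq0$ for all $i,j$, because either $\Hom(F_i,F_j)=0$ or
$F_i\cong F_j$. By additivity, for each $j$,
\begin{equation}\label{eq:JH}
\chi(F,F)\leq\chi(F,F_j)\leq\chi(F_j,F_j)\leq1-d .
\end{equation}

Unstable objects are controlled by a well-known lemma which goes back to Mukai
\cite{Mukai}.

\begin{lemma}\label{lem:mukai}
If $A\to F\to B$ is an exact triangle with $\varphi^-(A)>\varphi^+(B)$, then
$e(A)+e(B)\leq e(F)$.
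\end{lemma}
\begin{proof}
Consider the vector space of triples $(\alpha,\gamma,\beta)$ of degree $1$
endomorphisms of $A,F,B$ that commute with $A\to F$ and $F\to B$. Since
$\Hom^2(B,A)=0$, axiom TR3 completes every pair $(\alpha,\beta)$ to such a
triple. Since $\Hom(A,B)=0$, a triple with $\gamma=0$ is zero.
\end{proof}

\begin{lemma}\label{lem:small}
Let $F\in\cT$ be nonzero. Then $e(F)\geq d$. If $e(F)<2d$, then $F$ is
semistable, and if $e(F)=d$, then $F$ is stable.
\end{lemma}
\begin{proof}
For semistable $F$, \eqref{eq:JH} gives $e(F)\geq d-1+\hom(F,F)\geq d$. By
Lemma~\ref{lem:mukai}, an object with $m$ Harder--Narasimhan factors therefore
has $e\geq md$. This proves the first two claims.

If $e(F)=d$, it follows that $\hom(F,F)=1$ and that equality holds throughout
\eqref{eq:JH}. Let $F_1\subset F$ be a stable subobject of the same phase. As
$\Hom^2(F/F_1,F_1)=0$, we have $\hom^1(F,F_1)\geq e(F_1)\geq d$. Now
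$\chi(F,F_1)=1-d$ forces $\Hom(F,F_1)\neq0$. The resulting nonzero endomorphism
$F\to F_1\hookrightarrow F$ is invertible, so $F=F_1$.
\end{proof}

\section{Hopf's lemma and $1$-spherical objects}\label{sec:spherical}
Put $\tau=S[-1]$, so that Serre duality reads
$\Hom^i(A,B)\cong\Hom^{1-i}(B,\tau A)^*$. An object $E$ is \emph{$1$-spherical}
if $\RHom(E,E)\cong k\oplus k[-1]$ and $\tau E\cong E$. This section is devoted
to the following statement.

\begin{prop}\label{prop:spherical}
If $\gldim(\sigma)<\frac43$, then $d=1$, and all objects $E$ with $e(E)=1$ are
$1$-spherical.
\end{prop}

Assume that $\gldim(\sigma)<\frac43$. If $F\neq0$ and $e(F)<2d$, then $F$ and
$\tau F$ are semistable by Lemma~\ref{lem:small}. Both $\Hom(F,\tau F)$ and
$\Hom^1(F,\tau F)$ are nonzero by Serre duality, so
\begin{equation}\label{eq:tau}
\varphi(F)\leq\varphi(\tau F)<\varphi(F)+\tfrac13 .
\end{equation}
Fix any $E$ with $e(E)=d$, and rotate $\sigma$ so that $\varphi(E)=0$. The space
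$\Hom(E,\tau E)$ has dimension $d$. For each nonzero $f$ in it, form the triangle
\begin{equation}\label{eq:cone}
E\xrightarrow{\ f\ }\tau E\longrightarrow C_f\longrightarrow E[1].
\end{equation}

\begin{lemma}\label{lem:cone}
We have $e(C_f)\leq 2d-2$.
\end{lemma}
\begin{proof}
In the exact sequence
\[
\Hom(E,E)\to\Hom(E,\tau E)\to\Hom(E,C_f)\to\Hom^1(E,E)\to\Hom^1(E,\tau E),
\]
the first map sends the identity to $f$ and the last is the Serre pairing with
$f$. Both are nonzero, so $\hom(E,C_f)\leq2d-2$.

Cut the Harder--Narasimhan filtration of $C_f$ to get a triangle
$A\to C_f\to B$, where $A$ has phases $>\frac23$ and $B$ has phases
$\leq\frac23$. Since $\varphi(E)=0$ and $\varphi(\tau E)<\frac13$, comparing
phases shows that
\[
\Hom^1(\tau E,A),\quad \Hom^2(B,E),\quad \Hom^2(B,A),\quad
\Hom^1(E,A),\quad \Hom^{-1}(E,B)
\]
all vanish. The first three vanishings give surjections
\begin{gather*}
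\Hom(E,A)\twoheadrightarrow\Hom^1(C_f,A)\twoheadrightarrow\Hom^1(A,A),\\
\Hom(E,B)^*\cong\Hom^1(B,\tau E)\twoheadrightarrow\Hom^1(B,C_f)
\twoheadrightarrow\Hom^1(B,B),
\end{gather*}
and the last two give the equality in
\[
e(A)+e(B)\leq\hom(E,A)+\hom(E,B)=\hom(E,C_f)\leq2d-2 .
\]
By Lemma~\ref{lem:small}, one of $A,B$ is zero. The other is $C_f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spherical}]
If $d=1$, then $E$ is stable and $C_f=0$ by Lemmas~\ref{lem:small}
and~\ref{lem:cone}, so $E$ is $1$-spherical.

Suppose that $d\geq2$. The stable objects $E$ and $\tau E$ are not isomorphic,
since $\hom(E,\tau E)>1$. So each $C_f$ is nonzero, and it is semistable by the
same two lemmas. Its phase $\psi$ lies in $[0,1]$ by \eqref{eq:cone}, and does
not depend on $f$ because $Z(C_f)=Z(\tau E)-Z(E)$.

We claim that $\tau(g)\circ f\neq0$ for all nonzero $f,g\in\Hom(E,\tau E)$.
Otherwise $\tau(g)$ factors through a nonzero map $C_f\to\tau^2E$, and $f$
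factors through a nonzero map $E\to\tau C_g[-1]$. By \eqref{eq:tau}, the first
map gives $\psi\leq\varphi(\tau^2E)<\frac23$, and the second gives
$1\leq\varphi(\tau C_g)<\psi+\frac13$. These are incompatible, which proves the
claim.

Hence the projectivized kernel of the composition map
\[
\Hom(E,\tau E)\otimes\Hom(\tau E,\tau^2E)\longrightarrow\Hom(E,\tau^2E)
\]
misses the Segre variety $\mathbb P^{d-1}\times\mathbb P^{d-1}$. The kernel
therefore has codimension at least $2d-1$; this is Hopf's lemma. So
$\hom^1(\tau E,E)=\hom(E,\tau^2E)\geq2d-1$. All other $\Hom^i(\tau E,E)$ vanish,
as $E$ and $\tau E$ are non-isomorphic stable objects with
$0=\varphi(E)\leq\varphi(\tau E)<\frac13$. Using
$\chi(E,\tau E)=-\chi(E,E)$, we find
\[
\chi(C_f,C_f)=3\chi(E,E)-\chi(\tau E,E)\geq3(1-d)+(2d-1)=2-d .
\]
This contradicts \eqref{eq:JH}.
\end{proof}

\section{A projective curve of $1$-spherical objects}\label{sec:curve}
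Let $\cD\subset D^b(X)$ be admissible and without exceptional objects. We call
$Q\in\cD$ a \emph{point object} if $e(Q)=1$. Our aim is the following.

\begin{prop}\label{prop:curve}
Let $\sigma\in\Stabnd(\cD)$ satisfy $\gldim(\sigma)<2$. Assume that point objects
exist and are all $1$-spherical. Then there are a connected smooth projective
curve $C$ and an object $\cE\in D^b(C\times X)$ whose fibres $\cE_c$ are point
objects of $\cD$, with $\RHom(\cE_c,\cE_{c'})=0$ for $c\neq c'$.
\end{prop}

We work under these hypotheses. Point objects are stable by
Lemma~\ref{lem:small}. Fix one of them, $P$, and rotate $\sigma$ so that
$\varphi(P)=1$. Let $\cP(0,1)$ be the category of objects with all phases in the
open interval $(0,1)$. Its objects will play the role of vector bundles, and
those of $\cP(1)$ the role of torsion sheaves.

\begin{lemma}\label{lem:points}
Let $Q$ be a point object of phase $1$.
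\begin{enumerate}
\item If $F\not\cong Q$ is stable of phase $1$, then $\RHom(F,Q)=0$.
\item If $L\in\cP(0,1)$, then $\Hom^i(L,Q)=0$ for $i\neq0$.
\item Some $L\in\cP(0,1)$ has $\chi(L,Q)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2), stability gives the vanishing in degrees $i\leq0$. It also gives
it in degrees $i\geq1$, because $\Hom^i(-,Q)\cong\Hom^{1-i}(Q,-)^*$. By (1) and
$\chi(Q,Q)=0$, the function $\chi(-,Q)$ vanishes on $\cP(1)$. If (3) failed, $Q$
would be numerically trivial, whereas $Z(Q)\neq0$.
\end{proof}

\subsection{Families of point objects}
Call $F\in D^b(X)$ \emph{simple} if $\Hom(F,F)=k$ and $\Hom^{<0}(F,F)=0$. A
family of simple complexes over a scheme $V$ is a perfect complex on $V\times X$
with simple derived fibres. We quote the following.

\begin{theorem}[{\cite{Inaba}, \cite[Theorem 3.1.1, Corollary 4.3.3]{Lieblich}}]
\label{thm:spl}
The stack of families of simple complexes on $X$ is a $\mathbb G_m$-gerbe over an
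algebraic space $\Spl(X)$ locally of finite type over $k$. If $\Hom^2(F,F)=0$,
then $\Spl(X)$ is smooth of dimension $\hom^1(F,F)$ at $F$.
\end{theorem}

\begin{lemma}\label{lem:moduli}
The point objects of phase $1$ form an open subspace $M\subset\Spl(X)$. Each
connected component $U$ of $M$ is an open subset of a smooth projective curve
$\overline U$ and carries a universal family $\cE$. The contravariant exact
functor
\[
\Psi_U\colon\cD\to D^b(U),\qquad
\Psi_U(F)=Rp_{U*}R\mathcal Hom(p_X^*F,\cE),
\]
sends objects of $\cP(0,1)$ to vector bundles, $\cE_u$ to $\cO_u[-1]$, and
objects in $M\setminus U$ to zero.
\end{lemma}
\begin{proof}
Membership in $\cD$ is an open condition, as it means $\RHom(-,G)=0$ for a
classical generator $G$ of $\cD^\perp$. Since $e\geq1$ on nonzero objects of
$\cD$, being a point object is open by semicontinuity. Near $Q\in M$ the
numerical class is constant, so the phase is an odd integer. Take $L$ as in
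Lemma~\ref{lem:points}(3). For $Q'$ near $Q$ of phase $1+2j$, the complex
$\RHom(L,Q')$ is nonzero and sits in degree $-2j$, so $j=0$ by semicontinuity.
Thus $M$ is open. It is smooth of dimension $1$ by Theorem~\ref{thm:spl}.

Let $V\to M$ be an \'etale map given by a family $\cE$. On $V\times V$, the
relative $\RHom$ between the two pullbacks of $\cE$ is a perfect complex with
fibres $\RHom(\cE_v,\cE_{v'})$. These are $k\oplus k[-1]$ or $0$ by
Lemma~\ref{lem:points}(1), so locally the complex is
\begin{equation}\label{eq:h}
\cO\xrightarrow{\ h\ }\cO\qquad\text{in degrees $0$ and $1$}.
\end{equation}
After any affine base change, a morphism between the two families is a function
$a$ with $ha=0$. By stability it is an isomorphism exactly when it is nonzero on
each fibre, that is, when $a$ is a unit. Hence $V\times_MV\subset V\times V$ is
the closed subscheme $h=0$, and $M$ is separated.

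It follows that $M$ is a scheme, since separated locally noetherian algebraic
spaces are schemes in codimension $1$ \cite[Tag 0ADD]{Stacks}. Each component
$U$, being smooth, irreducible and separated, is open in its smooth projective
model. The gerbe is trivial over $U$ by Tsen's theorem, which gives $\cE$.
Taking $V=U$ and restricting \eqref{eq:h} to $\{u\}\times U$ shows that
$\Psi_U(\cE_u)\cong\cO_u[-1]$. The other claims about $\Psi_U$ follow from
Lemma~\ref{lem:points}, as the fibres of $\Psi_U(F)$ are $\RHom(F,\cE_u)$.
\end{proof}

\subsection{Completeness}
We first construct an analogue of the linear system $|np|$ on a curve.

\begin{lemma}\label{lem:pencil}
There are $L,L'\in\cP(0,1)$ and $n\geq1$, with $\chi(L,P)>0$ and
$\hom(L,L')\geq2$, such that the cone $T_s$ of every nonzero $s\colon L\to L'$
lies in $\cP(1)$, has class $n[P]$, and has all its stable factors in $M$.
\end{lemma}
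\begin{proof}
We work in the heart $\cP(0,1]$, where $\cP(0,1)$ is closed under subobjects. The
image of $Z$ is discrete and contains the nonzero real number $Z(P)$, so the
imaginary part $\Im Z$ has discrete image too. By Lemma~\ref{lem:points}, we can
therefore choose $L\in\cP(0,1)$ with $\Im Z(L)$ minimal subject to
$r:=\chi(L,P)>0$.

Put $L_0=L$. Given $L_i\in\cP(0,1)$ of class $[L]+i[P]$, we have
$\hom^1(P,L_i)=\hom(L_i,P)=r$, so there is a non-split extension
\[
0\to L_i\to L_{i+1}\to P\to0 .
\]
A stable subobject of $L_{i+1}$ of phase $1$ would map isomorphically to $P$ and
split it. Hence $L_{i+1}\in\cP(0,1)$. Lemma~\ref{lem:points}(2) gives
$\hom(L,L_n/L)=nr$, so $\hom(L,L_n)\geq nr-e(L)$. Take $L'=L_n$ with
$nr-e(L)\geq2$.

Let $s\neq0$. Its kernel and image lie in $\cP(0,1)$, and one of them has
$\chi(-,P)>0$. If the kernel were nonzero, both would have smaller $\Im Z$ than
$L$. So $s$ is injective. Its cokernel $T_s$ has class $n[P]$, so $\Im Z(T_s)=0$
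and $T_s\in\cP(1)$. Finally $\chi(T_s,T_s)=0$, so \eqref{eq:JH} shows that each
stable factor of $T_s$ has $e=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
By Lemmas~\ref{lem:points}(1) and~\ref{lem:moduli}, it suffices to show that the
component $C\subset M$ containing $P$ equals $\overline C$.

For a component $U$ and a nonzero $s\in\Hom(L,L')$, let $z_U(s)$ be the number of
stable factors of $T_s$ that lie in $U$, counted with multiplicity. If $m_U>0$ is
the constant value of $|Z|$ on $U$, then
\begin{equation}\label{eq:mass}
\sum_U m_U\,z_U(s)=n\,|Z(P)|\qquad\text{for all }s\neq0 .
\end{equation}
By Lemma~\ref{lem:moduli}, $\Psi_U(s)\colon\Psi_U(L')\to\Psi_U(L)$ is a map of
vector bundles whose cone is a torsion sheaf of length $z_U(s)$. So the two
bundles have the same rank $r_U$, and $\det\Psi_U(s)$ has exactly $z_U(s)$ zeros
on $U$, counted with multiplicity.

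This determinant is a homogeneous polynomial of degree $r_U$ in $s$, whose
coefficients are finitely many sections of a line bundle on $U$. Extend that
bundle to a line bundle $N_U$ on $\overline U$ in such a way that the
coefficients are regular and have no common zero on the finite set
$\overline U\setminus U$. Then
\[
z_U(s)\leq\deg N_U,
\]
with equality exactly when $\det\Psi_U(s)$ has no zero on
$\overline U\setminus U$. In particular, equality holds for general $s$.

Suppose that there is a point $x\in\overline C\setminus C$. As
$r_C=\chi(L,P)>0$ and $\hom(L,L')\geq2$, the homogeneous equation
$\det\Psi_C(s)(x)=0$ has a solution $s\neq0$, and then $z_C(s)<\deg N_C$. Choose
$s'$ general for $C$ and for the finitely many $U$ with $z_U(s)>0$. Then
$z_U(s')\geq z_U(s)$ for all $U$, with strict inequality for $U=C$. This
contradicts \eqref{eq:mass}.
\end{proof}

\section{Reconstruction of the category}\label{sec:main}
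We can now combine the two propositions.

\begin{theorem}\label{thm:main}
Let $\cD$ be a connected admissible subcategory of $D^b(X)$, with $X$ smooth and
projective. If $\cD$ contains no exceptional object and
$\inf_{\sigma\in\Stabnd(\cD)}\gldim(\sigma)<\frac43$, then $\cD\simeq D^b(C)$
for a smooth projective curve $C$ of genus $g\geq1$.
\end{theorem}
\begin{proof}
Being admissible, $\cD$ has a Serre functor. Choose $\sigma\in\Stabnd(\cD)$ with
$\gldim(\sigma)<\frac43$. Propositions~\ref{prop:spherical}
and~\ref{prop:curve} provide $C$ and $\cE$. Let $\Phi\colon D^b(C)\to D^b(X)$ be
the Fourier--Mukai functor with kernel $\cE$, so that $\Phi(\cO_c)=\cE_c$. The
Bondal--Orlov criterion (\cite{BO}, \cite[Theorem 5.1]{Bri99}) states that $\Phi$
is fully faithful provided that $\Hom(\cE_c,\cE_c)=k$, and that
$\Hom^i(\cE_c,\cE_{c'})=0$ unless $c=c'$ and $0\leq i\leq\dim C$. These
conditions hold. As $\Phi$ has both adjoints, its image $\cC$ is admissible.

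An object of $D^b(C)$ that is orthogonal on one side to all $\cO_c$ is zero. By
adjunction,
\[
\cC^\perp=\{F\mid\RHom(\cE_c,F)=0\ \ \forall c\},\qquad
{}^\perp\cC=\{F\mid\RHom(F,\cE_c)=0\ \ \forall c\}.
\]
Thus $\cD^\perp\subset\cC^\perp$, which gives $\cC\subset\cD$. For $F\in\cD$ the
two displayed conditions are equivalent, because $\tau\cE_c\cong\cE_c$. So the
decomposition $\cD=\langle\cC^\perp\cap\cD,\cC\rangle$ is completely orthogonal,
and $\cD=\cC$ by connectedness. Finally $g\geq1$, since $\cO_{\mathbb P^1}$ is
exceptional.
\end{proof}

\begin{rem}
Whether point objects exist and are $1$-spherical does not depend on a stability
condition. So, as in \cite[Remark 5.2]{Sung}, it is enough to have one locally
finite stability condition with $\gldim<\frac43$ and a possibly different one in
$\Stabnd(\cD)$ with $\gldim<2$.
\end{rem}

\begin{corollary}\label{cor:gap}
If $\cD\subset D^b(X)$ is connected, admissible and contains no exceptional
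object, then $\inf_{\sigma\in\Stabnd(\cD)}\gldim(\sigma)\notin(1,\frac43)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} we may assume that $\cD=D^b(C)$ with $g\geq1$. We
recall why the infimum is then at most $1$, following \cite[Theorem 5.16]{KOT}.
For $t>0$, the charge $-\deg+it\operatorname{rk}$ on $\operatorname{Coh}(C)$
defines $\sigma_t\in\Stabnd(\cD)$. A semistable sheaf of slope
$\mu\in\mathbb Q\cup\{+\infty\}$ has phase $\frac12+\frac1\pi\arctan(\mu/t)$. For
semistable sheaves with $\Hom^1(A,B)\neq0$, Serre duality gives
$\mu(B)\leq\mu(A)+2g-2$. Hence $\gldim(\sigma_t)\leq1+\frac{2g-2}{\pi t}$, which
tends to $1$ as $t\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267,
Springer, 1985.

\bibitem{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and
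P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES
\textbf{133} (2021), 157--325.

\bibitem{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for
algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{Bri99} T.~Bridgeland, \emph{Equivalences of triangulated categories and
Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated
categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem{IQ} A.~Ikeda and Y.~Qiu, \emph{$q$-Stability conditions on
Calabi--Yau-$\mathbb X$ categories}, Compos. Math. \textbf{159} (2023).

\bibitem{Inaba} M.~Inaba, \emph{Toward a definition of moduli of complexes of
coherent sheaves on a projective scheme}, J. Math. Kyoto Univ. \textbf{42}
(2002), 317--329.

\bibitem{KOT} K.~Kikuta, G.~Ouchi and A.~Takahashi, \emph{Serre dimension and
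stability conditions}, Math. Z. \textbf{299} (2021), arXiv:1907.10981.

\bibitem{Lieblich} M.~Lieblich, \emph{Moduli of complexes on a proper morphism},
J. Algebraic Geom. \textbf{15} (2006), 175--206.

\bibitem{Mukai} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces,
I}, Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res.,
1987, 341--413.

\bibitem{Qiu} Y.~Qiu, \emph{Global dimension function on stability conditions and
Gepner equations}, Math. Z. \textbf{303} (2023).

\bibitem{vR} A.-C.~van Roosmalen, \emph{Numerically finite hereditary categories
with Serre duality}, Trans. Amer. Math. Soc. \textbf{368} (2016),
arXiv:1304.0257.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{Sung} B.~Sung, \emph{Stability conditions on non-commutative curves},
arXiv:2210.08637.

\bibitem{WZ} D.~Wu and N.~Zhang, \emph{The global dimension function on stability
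manifolds}, arXiv:2608.28187.

\end{thebibliography}
\end{document}
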